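\documentclass[12pt,reqno]{amsproc}

\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\twomor}{\Rightarrow}

\title{Discrete Morse Theory and Homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An acyclic partial matching on a finite regular CW complex determines a poset-enriched {\em discrete flow category}, and Nanda proved that its classifying space has the homotopy type of the complex. We show that when the complex is a closed PL manifold, this classifying space is PL homeomorphic to it, for every matching. The same holds for any complex with PL cells, provided that matched cells have the same local PL type. For an arbitrary complex and matching, the flow category recovers the simple homotopy type. We also show that every acyclic matching on a complex with PL cells is Morse--Smale: its morphism posets are PL manifolds of the expected dimension, bounded by the broken flow lines. This yields explicit attaching maps for the critical cells in all dimensions. A non-PL triangulation of the 5-sphere shows that the homeomorphism theorem does not extend to triangulated topological manifolds.
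\end{abstract}

\maketitle

\section{Introduction}

The mechanism behind this paper is already visible in Figure \ref{fig:disk}. On the left is a disk with one 2-cell $t$, two edges $x,z$ and two vertices $w,y$. The descending chains of cells from $t$ to $w$, ordered by inclusion, form the thin interval on the right. Its endpoints are the chains which stop at an intermediate cell, much as the ends of a one-dimensional moduli space in smooth Morse theory are trajectories which break at an intermediate critical point.

\begin{figure}[ht]
\begin{tikzpicture}
\filldraw[fill=gray!20] (0,0) circle (1);
\fill (-1,0) circle (2pt) node[left]{$w$};
\fill (1,0) circle (2pt) node[right]{$y$};
\node at (0,0) {$t$};
\node[above] at (0,1) {$z$};
\node[below] at (0,-1) {$x$};
\draw[ultra thick,->] (1,0) arc (0:-60:1);
\draw (3.5,0)--(7.5,0);
\draw[line width=2pt] (7.5,0)--(11.5,0);
\fill (3.5,0) circle (2.5pt) node[above]{\scriptsize $(t>z>w)$};
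\fill (5.5,0) circle (2.5pt) node[below]{\scriptsize $(t>w)$};
\fill (7.5,0) circle (2.5pt) node[above]{\scriptsize $(t>x>w)$};
\fill (9.5,0) circle (2.5pt) node[below]{\scriptsize $(t>y<x>w)$};
\fill (11.5,0) circle (2.5pt) node[above]{\scriptsize $(t>z>y<x>w)$};
\end{tikzpicture}
\caption{Matching $y$ with $x$ extends the space of flow lines from $t$ to $w$.}
\label{fig:disk}
\end{figure}

Now match $y$ with $x$, so that $x$ ceases to be critical and paths are allowed to climb from $y$ to $x$. The chain $(t>x>w)$ no longer breaks at a critical cell, and the new paths form a second interval attached at exactly that point. The outcome is again an interval, and both of its endpoints break at the critical edge $z$.

We show that this behavior persists in all dimensions. Each matched pair glues a product onto the spaces of flow lines, and that product covers precisely the part of the boundary which is no longer broken. Keeping track of these products lets us rebuild a PL manifold, up to PL homeomorphism, from the critical cells and flow lines of any acyclic matching.

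\subsection*{Motivation and earlier work}

Cohen, Jones and Segal \cite{cjs} attached to a Morse function on a closed manifold a topological category of critical points and broken trajectories. They made two assertions about its classifying space: it is homotopy-equivalent to the manifold in general, and it is {\em homeomorphic} to the manifold in the Morse--Smale case. We refer to Calle and Liu \cite{calleliu} for the history of the second assertion, and for a proof of the first under a tameness hypothesis which cannot be omitted. Fourel \cite{fourel} has identified the Morse--Smale flow category with an $\infty$-category of exit paths.

In Forman's discrete Morse theory \cite{forman}, the first assertion has two known counterparts. Nanda \cite{nanda} built a {\bf discrete flow category} by localizing the entrance path category of a finite regular CW complex, and proved that its classifying space is homotopy-equivalent to the complex. Nanda, Tamaki and K.~Tanaka \cite{ntt} proved the same for a different category of flow paths, whose classifying space was later decomposed into star-shaped strata by Tamaki and H.~L.~Tanaka \cite{tt}. To our knowledge the second assertion has had no discrete counterpart, and our main goal is to supply one for Nanda's category.

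A second goal concerns transversality. In \cite[Sec 1]{nanda}, a matching is called {\bf Morse--Smale} if each nonempty poset of morphisms between distinct critical cells $a$ and $b$ realizes to a manifold of dimension $\dim a-\dim b-1$, and the study of this condition is left for future work. (Boundary must be allowed, as Figure \ref{fig:disk} shows.) Hem \cite{hem} proved that for simplicial complexes these posets are opposite to face posets of regular CW complexes, and that this can fail for other regular CW complexes. Bleau \cite{bleau} constructed one-dimensional moduli spaces of discrete flow lines. Sarkar \cite{sarkar} obtained PL flow categories from certain posets with shellable intervals, a situation close to that of the empty matching. We will see that on a simplicial complex {\em every} acyclic matching is Morse--Smale.

A third goal is to describe how the critical cells are attached to one another. Fern\'andez \cite{fernandez} showed that Forman's reduction is a formal deformation in Whitehead's sense, and found the attaching maps for 2-complexes with one critical vertex. Benedetti \cite{benedetti} showed that on a PL manifold the numbers of critical cells are realized by a PL handle decomposition. Here the attaching maps will be read off from the flow category in every dimension.

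\subsection*{Main results and plan}

Let $\X$ be a finite regular CW complex. We say that $\X$ {\bf has PL cells} if the barycentric subdivision of the boundary of each cell is a PL sphere. This holds for all simplicial, cubical and polytopal complexes. We call $\X$ a {\bf PL manifold} if its barycentric subdivision is one.

A statement about homeomorphism requires a definite model for the classifying space $B\bF$ of a poset-enriched category $\bF$. As in \cite{ntt,hem}, we realize each morphism poset and take the classifying space of the resulting topological category, which is the construction used in \cite{cjs}. It is homotopy-equivalent to the geometric nerve used in \cite{nanda}, by \cite{bc}.

\begin{theorem}\label{thm:main}
Let $\bF$ be the discrete flow category of an acyclic partial matching on a finite regular CW complex $\X$. Then $B\bF$ has a finite triangulation, depending only on the poset-enriched category $\bF$, with the following properties.
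\begin{enumerate}
\item If $\X$ is a closed PL manifold, then $B\bF$ is PL homeomorphic to $\X$.
\item If $\X$ has PL cells, then for distinct critical cells $a$ and $b$ the space $|\bF(a,b)|$ is either empty or a compact PL manifold of dimension $\dim a-\dim b-1$, whose boundary consists of the broken flow lines. Moreover, $B\bF$ is a CW complex with one $k$-cell for each critical $k$-cell.
\item In all cases, $B\bF$ is simple homotopy equivalent to $\X$.
\end{enumerate}
\end{theorem}

Part (1) is the simplest case of Theorem \ref{thm:gen}, which gives the same conclusion for any complex with PL cells whenever the two cells of each matched pair have the same local PL type. That theorem covers, for instance, all matchings on a PL manifold with boundary which never pair a boundary cell with an interior one. The attaching maps in (2) are given in Theorem \ref{thm:cw}. Part (3) strengthens \cite[Thm 1.1]{nanda} with no extra hypotheses, and its proof does not use that theorem.

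Our strategy is to adjoin a greatest element $\top$ and a least element $\bot$ to the face poset and to treat both as critical. The broken flow lines from $\top$ to $\bot$ form a complex $\dot M(\top,\bot)$, which for the empty matching is a subdivision of $\X$. We follow this complex as pairs are matched one at a time, and we compare it with $B\bF$ by cutting both ends off each flow line.

Section \ref{sec:pl} collects the PL topology that we need. Section \ref{sec:flow} describes flow lines and the effect of matching one pair. In Section \ref{sec:sd} we triangulate $B\bF$ and prove part (3), and in Section \ref{sec:moduli} we determine the PL structure of the spaces of flow lines. Section \ref{sec:calc} contains three calculations, two of which show that the PL hypotheses in (1) and (2) cannot be dropped. Section \ref{sec:gen} gives the general homeomorphism theorem and the attaching maps.

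\section{Posets, cones and collars}\label{sec:pl}

All posets are finite and all polyhedra are compact. We write $\cong$ for PL homeomorphism, $*$ for the join and $I$ for $[0,1]$. The empty set counts as a manifold of every dimension, and it is the only manifold of negative dimension.

\subsection{Posets and conical pairs}

The order complex of a poset $Q$ is written $|Q|$, and we identify $|Q\times R|$ with $|Q|\times|R|$. An {\bf up-set} is a subset closed under passing to larger elements. Taking order complexes commutes with unions and intersections of up-sets.

We use two criteria for simple homotopy equivalence. The first follows from the sum theorem for Whitehead torsion \cite[\S 23]{cohen}, and the second is Barmak's refinement \cite{barmak} of Quillen's Theorem A.
\begin{enumerate}
\item[(S1)] If a finite complex is a union of subcomplexes $A\cup N$ with $N$ and $A\cap N$ contractible, then the inclusion of $A$ is a simple homotopy equivalence.
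\item[(S2)] If $\pi:Q\to R$ is monotone and $|\pi^{-1}(R_{\geq r})|$ is contractible for every $r\in R$, then $|\pi|$ is a simple homotopy equivalence.
\end{enumerate}

\begin{definition}
A pair of polyhedra $(A,\dot A)$ is {\bf conical} if the identity of $\dot A$ extends to a PL homeomorphism from $A$ to the cone on $\dot A$. The cone on the empty set is a point.
\end{definition}

A PL homeomorphism between the bases of two conical pairs extends to the pairs. Up to PL homeomorphism, the conical pairs are exactly the pairs $(|Q|,|Q\setminus q|)$ where $q$ is a least element of $Q$. It follows that the product $(A\times B,\ \dot A\times B\cup A\times\dot B)$ of two conical pairs is conical. The usual cone-by-cone induction gives a PL counterpart of (S2).

\begin{lemma}\label{lem:cells}
Let $\pi:Q\to R$ be monotone, and suppose that $(|\pi^{-1}(R_{\geq r})|,|\pi^{-1}(R_{>r})|)$ is conical for every $r\in R$. Then there is a PL homeomorphism $|Q|\to|R|$ which carries $|\pi^{-1}(U)|$ onto $|U|$ for every up-set $U\subset R$.
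\end{lemma}
\begin{proof}
Suppose that such a homeomorphism has been built over an up-set $R'\neq R$, and let $r$ be maximal in $R\setminus R'$. The complex $|\pi^{-1}(R_{\geq r})|$ meets $|\pi^{-1}(R')|$ in $|\pi^{-1}(R_{>r})|$. The latter is already carried onto $|R_{>r}|=|R_{\geq r}|\cap|R'|$. Since both pairs are conical, the homeomorphism extends over $R'\cup\{r\}$.
\end{proof}

\subsection{Facts from PL topology}

The following facts are standard. References are to \cite{rs}.
\begin{enumerate}
\item[(P1)] The link of a simplex in a triangulated PL manifold is a PL ball if the simplex lies in the boundary, and a PL sphere otherwise. The closure of the complement of a PL $d$-ball in a PL $d$-sphere is a PL $d$-ball (Cor 3.13).
\item[(P2)] If two PL $d$-manifolds $M_1,M_2$ meet in a PL $(d-1)$-manifold $K\subset\partial M_1\cap\partial M_2$, then their union is a PL $d$-manifold with boundary $\cl(\partial M_1\setminus K)\cup\cl(\partial M_2\setminus K)$. Indeed, a link at a point of $K$ consists of two balls glued along their whole boundaries or along a common face (Cor 3.16).
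\item[(P3)] A locally collared subpolyhedron $B\subset A$ has a {\bf collar}, that is, a PL embedding $B\times I\subset A$ with $B=B\times 0$ and with $B\times[0,1)$ open (Thm 2.25). This applies to the base of a cone, to a codimension-zero submanifold of the boundary of a PL manifold, and to $B\times A'\cup A\times B'\subset A\times A'$ when $B\subset A$ and $B'\subset A'$ have collars.
\item[(P4)] Any two regular neighborhoods of a point in a polyhedron are related by a PL homeomorphism of that polyhedron (Thm 3.8).
\end{enumerate}

Call a point $p$ of a polyhedron $L$ a {\bf pole} if $L\cong S^0*\lk(p)$. The next lemma belongs to the theory of joins developed by Armstrong and Morton (see \cite{morton}). We include the short proof.

\begin{lemma}\label{lem:poles}
The PL homeomorphisms of $L$ act transitively on its poles. In particular, $S^0*A\cong S^0*B$ implies $A\cong B$.
\end{lemma}
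\begin{proof}
If $L$ has a pole, write $L=S^k*L'$ with $k\geq0$ as large as possible. A point outside $S^k$ has a link of the form $S^k*L''$. If it were a pole we would have $L\cong S^{k+1}*L''$, contrary to the choice of $k$. So all poles lie in $S^k$, whose PL homeomorphisms act transitively and extend to the join. The second claim follows by comparing the links of suspension points.
\end{proof}

\subsection{Absorbing a product}

A triple $(A;A_0,A_*)$ of polyhedra, with $\dot A_0=A_0\cap A_*$, is a {\bf lens} if the pairs $(A_0,\dot A_0)$, $(A_*,\dot A_0)$ and $(A,A_0\cup A_*)$ are conical. Extending the identity of $\dot A_0$ over three cones shows that every lens satisfies
\begin{equation}\label{eq:lens}
(A;A_0,A_*)\cong(A_0\times I;\ A_0\times0,\ \dot A_0\times I\cup A_0\times1).
\end{equation}

\begin{lemma}\label{lem:absorb}
Let $(A;A_0,A_*)$ be a lens. Let $E$ be a PL manifold, $E_0$ a codimension-zero submanifold of $\partial E$, and $E_*=\cl(\partial E\setminus E_0)$. Set
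\[
N=A\times E,\qquad K=A_0\times E\cup A\times E_0,\qquad \Lambda=A_*\times E\cup A\times E_*.
\]
Suppose that $M=M'\cup N$ with $M'\cap N=K$, that $Z\subset M'$ is a subpolyhedron with $Z\cap K=K\cap\Lambda$, and that $(M',Z\cup K)$ is conical. Then $(M,Z\cup\Lambda)\cong(M',Z\cup K)$.
\end{lemma}
\begin{proof}
We first straighten $N$. Take a collar of $E_0$ in $E$, with coordinate $r$, and let $t$ be the first coordinate of $I\times E$. Choose a PL homeomorphism of the $(r,t)$-square which fixes the side $\{r=1\}$ pointwise and carries $\{r=0\}\cup\{t=0\}$ onto $\{t=0\}$. Apply it over the collar and extend by the identity. The resulting homeomorphism of $I\times E$ carries $0\times E\cup I\times E_0$ onto $0\times E$. It therefore carries $1\times E\cup I\times E_*$, the closure of the rest of the boundary, onto $1\times E\cup I\times\partial E$. Multiplying by $A_0$, using \eqref{eq:lens} and shifting $t$ by one, we obtain
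\[
(N;K,\Lambda)\cong(R\times[1,2];\ R\times1,\ \dot R\times[1,2]\cup R\times2),
\]
where $R=A_0\times E$ and $\dot R=\dot A_0\times E\cup A_0\times\partial E$. We use this to identify $K$ with $R$ and $K\cap\Lambda$ with $\dot R$.

Next take a collar $(Z\cup K)\times[0,1]\subset M'$, parametrized so that $Z\cup K$ lies at level $1$. Since $Z\cap K=\dot R$, the part $R\times[0,1]$ of this collar meets the closure of its complement in $M'$ only within $R\times0\cup\dot R\times[0,1]$. Its union with $N$ is $R\times[0,2]$.

It thus suffices to find a PL homeomorphism $R\times[0,2]\to R\times[0,1]$ which fixes $R\times0\cup\dot R\times[0,1]$ pointwise and carries $\Lambda$ onto $R\times1$, since we may extend it by the identity. Choose a collar $\dot R\times I\subset R$. Away from this collar, halve the last coordinate. Over the collar, use the product of the identity of $\dot R$ with a PL homeomorphism $I\times[0,2]\to I\times[0,1]$ which fixes $I\times0\cup0\times[0,1]$ pointwise and halves the side $1\times[0,2]$.
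\end{proof}

\section{Flow lines and cancellation}\label{sec:flow}

From now on $\X$ is a finite regular CW complex with face poset $P$, so that $|P|$ is its barycentric subdivision. An {\bf acyclic partial matching} is a set $\Sigma$ of disjoint pairs $(x>y)$ of cells, with $\dim x=\dim y+1$, which admits no cycle $y_0<x_0>y_1<x_1>\cdots>y_0$ through two or more distinct pairs. Every subset of $\Sigma$ is again such a matching.

Let $\hat P=P\cup\{\top,\bot\}$, where $\top$ is a new greatest element of dimension $\dim\X+1$ and $\bot$ is a new least element of dimension $-1$. The unmatched elements of $\hat P$ are {\bf critical}. We reserve the word {\em cell} for elements of $P$. Write $a\sim b$ if $a$ and $b$ are equal or matched with each other, and call a relation $(a>b)$ of $\hat P$ a {\bf step} if it does not belong to $\Sigma$.

By \cite[Thm 11.2]{kozlov}, there is a linear extension of $P$ in which matched cells are adjacent. Hence there is a {\bf height function} $h:\hat P\to\mathbb{R}$ such that $h(a)=h(b)$ exactly when $a\sim b$, and $h(a)>h(b)$ for every step $(a>b)$.

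\subsection{The discrete flow category}

\begin{definition}\label{def:flow}
A {\bf flow line} from $a$ to $b$ in $\hat P$ is a sequence of steps
\[
(a_1>b_1),\ldots,(a_k>b_k)\qquad\text{with}\qquad a\sim a_1,\quad b_i\sim a_{i+1},\quad b_k\sim b.
\]
The empty sequence is allowed when $a\sim b$. An {\bf insertion} selects a step $(a_i>b_i)$ and a cell $m$ with $a_i>m>b_i$, and replaces that step by those of $(a_i>m),(m>b_i)$ which are steps. We write $\gamma\twomor\delta$ if $\delta$ arises from $\gamma$ by zero or more insertions.
\end{definition}

An insertion lowers $\sum_i(\dim a_i-\dim b_i-1)$ by one, so $\twomor$ is a partial order. Let $\bF_\Sigma(a,b)$ be the poset of flow lines from $a$ to $b$. It is finite because $h$ decreases along each step. Its order complex
\[
M_\Sigma(a,b)=|\bF_\Sigma(a,b)|
\]
is the {\bf moduli space} of flow lines. Flow lines compose by concatenation, which we write from left to right. The {\bf discrete flow category} $\bF$ has the critical cells as objects and the $\bF_\Sigma(a,b)$ as morphism posets. We omit the subscript $\Sigma$ when it is clear.

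For $\Sigma=\varnothing$, flow lines are the entrance paths $(a>\cdots>b)$ ordered by inclusion. So for $a>b$, the space $M_\varnothing(a,b)$ is the cone on the barycentric subdivision of $|\{m: a>m>b\}|$.

\begin{lemma}\label{lem:concat}
Let $\Sigma'\subset\Sigma$, and let $a_1,b_1,\ldots,a_k,b_k\in\hat P$ satisfy $b_i\sim a_{i+1}$ with respect to $\Sigma$. The map
\[
\phi:\bF_{\Sigma'}(a_1,b_1)\times\cdots\times\bF_{\Sigma'}(a_k,b_k)\longrightarrow\bF_\Sigma(a_1,b_k),
\]
which concatenates and then deletes the members of $\Sigma$, is an isomorphism onto an up-set.
\end{lemma}
\begin{proof}
Let $h$ be a height function for $\Sigma$. A surviving step $(c>d)$ of the $i$-th factor satisfies $h(a_i)\geq h(c)>h(d)\geq h(b_i)$. Since $h(b_i)=h(a_{i+1})$, the image of a tuple determines which factor each surviving step came from. Within one factor, consider the gap between two successive surviving steps, or between an endpoint and the nearest surviving step, or between the two endpoints if nothing survives. The height is constant across this gap. So it contains the single step $(x>y)$ if it runs from $x$ to $y$ for some $(x>y)\in\Sigma\setminus\Sigma'$, and otherwise it contains nothing. Thus $\phi$ is injective.

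No insertion is possible in a member of $\Sigma$, because its two cells differ in dimension by one. Hence the flow lines obtained from $\phi(q)$ by one insertion are exactly the $\phi(q')$ with $q'$ obtained from $q$ by one insertion. Together with injectivity, this proves the lemma.
\end{proof}

\begin{remark}
The category $\bF$ is the one denoted $\mathbf{Flo}_\Sigma[\X]$ in \cite{nanda}; see also \cite{hem} for a study of its morphisms. Indeed, the entrance path category is freely generated by the relations $(a>b)$, so the morphisms of its localization are the reduced words in these generators and the inverses of members of $\Sigma$. The part of such a word between two successive steps is determined by its endpoints. Reduced words therefore correspond to flow lines, and we sometimes display flow lines as words, as in Figure \ref{fig:disk}.

The order in \cite[Sec 2.2]{nanda} is defined by ladders of zigzags whose rungs are identities or members of $\Sigma$. Composing the rungs into the two rows does not change the morphisms they represent. So that order compares two zigzags with the same backward arrows, where each forward arrow of the first is a subsequence of the corresponding arrow of the second. Such a comparison is a sequence of insertions. Conversely, every sequence of insertions has this form, by Lemma \ref{lem:concat} with $\Sigma'=\varnothing$ and one factor for each step.
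\end{remark}

Let $a,b,c$ be critical. A flow line from $a$ to $b$ {\bf visits} $c$ if $c$ equals $a$ or $b$ or occurs in one of its steps. It is {\bf broken} if it visits a critical element other than $a$ and $b$. Taking $\Sigma'=\Sigma$ in Lemma \ref{lem:concat}, we see that composition gives an isomorphism
\begin{equation}\label{eq:visit}
\bF(a,c)\times\bF(c,b)\ \xrightarrow{\ \simeq\ }\ \{\gamma\in\bF(a,b):\gamma\text{ visits }c\},
\end{equation}
and that the right side is an up-set. In particular the broken flow lines form an up-set $\dot\bF(a,b)$, whose order complex we denote by $\dot M(a,b)$. Note also that $\bF(a,a)$ contains only the identity $1_a$.

\subsection{Matching one more pair}\label{ssec:cancel}

Fix $(x>y)\in\Sigma$, let $\Sigma'=\Sigma\setminus\{(x>y)\}$, and let $a\neq b$ be $\Sigma$-critical elements of $\hat P$. The following notation is used in all of our inductions:
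\[
M'=M_{\Sigma'}(a,b),\qquad Y=M_{\Sigma'}(a,y),\qquad D=M_{\Sigma'}(x,b).
\]
Let $Y_0\subset Y$ be spanned by the flow lines which visit $x$, and $D_0\subset D$ by those which visit $y$. Since $h(x)=h(y)$, the only $\Sigma'$-flow line from $x$ to $y$ is $(x>y)$. So \eqref{eq:visit} gives
\[
Y_0=M_{\Sigma'}(a,x),\qquad D_0=M_{\Sigma'}(y,b).
\]
Let $Z\subset M'$, $Y_*\subset Y$ and $D_*\subset D$ be spanned by the flow lines which visit a $\Sigma$-critical element other than $a$ and $b$. Finally, put
\[
N=Y\times D,\qquad K=Y_0\times D\cup Y\times D_0,\qquad\Lambda=Y_*\times D\cup Y\times D_*.
\]
The next result shows that localization carries out, on the level of posets, the handle cancellation which Jones, Lobb and Sch\"utz \cite{jls} defined for smooth framed flow categories.

\begin{proposition}\label{prop:cancel}
The maps of Lemma \ref{lem:concat} embed $M'$ and $N$ in $M_\Sigma(a,b)$ so that
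\begin{gather*}
M_\Sigma(a,b)=M'\cup N,\qquad M'\cap N=K,\qquad Z\cap N=K\cap\Lambda,\\
\dot M_{\Sigma'}(a,b)=Z\cup K,\qquad\dot M_\Sigma(a,b)=Z\cup\Lambda.
\end{gather*}
Inside $M'$, the subcomplex $K$ is spanned by the flow lines which visit $x$ or $y$.
\end{proposition}
\begin{proof}
All the posets involved are up-sets, so it suffices to compare their elements. Let $\gamma$ be a $\Sigma$-flow line from $a$ to $b$ with steps $(a_i>b_i)$. Because heights decrease, at most one index $i$ has $b_i\in\{x,y\}$, and for that index $a_{i+1}\in\{x,y\}$ as well.

The flow line $\gamma$ comes from $N$ exactly when this index exists. To find its preimage $(\alpha,\beta)$, cut $\gamma$ after the $i$-th step, append $(x>y)$ to the first part if $b_i=x$, and prepend $(x>y)$ to the second part if $a_{i+1}=y$. On the other hand, $\gamma$ comes from $M'$ unless the index exists and $(b_i,a_{i+1})=(y,x)$. Its preimage is obtained by restoring the step $(x>y)$ when $(b_i,a_{i+1})=(x,y)$.

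Hence $M'$ and $N$ cover $M_\Sigma(a,b)$, and $\gamma$ lies in both exactly when $b_i=x$ or $a_{i+1}=y$. In $N$ this says that $\alpha$ visits $x$ or $\beta$ visits $y$, which is the definition of $K$. In $M'$ it says that the flow line visits $x$ or $y$. The three identities involving $Z$ follow, since neither embedding changes which $\Sigma$-critical elements are visited.
\end{proof}

\section{Triangulating the classifying space}\label{sec:sd}

\begin{definition}
The {\bf subdivision} $\Sd\bF$ is the set of all morphisms of $\bF$, identities included, where $\gamma\leq\delta$ if $\alpha\gamma\beta\twomor\delta$ for some morphisms $\alpha$ and $\beta$ of $\bF$.
\end{definition}

Let $\gamma$ run from $a$ to $b$. By \eqref{eq:visit}, we have $\gamma\leq\delta$ exactly when $\delta$ visits $a$ and $b$ and its portion $\delta[a,b]$ between them satisfies $\gamma\twomor\delta[a,b]$. If $\gamma\leq\delta\leq\gamma$, then comparing heights shows that $\gamma$ and $\delta$ have the same endpoints, and so they are equal. Thus $\Sd\bF$ is a poset. This section is devoted to the following result, which provides the triangulation in Theorem \ref{thm:main} and proves part (3).

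\begin{theorem}\label{thm:simple}
The space $B\bF$ is homeomorphic to $|\Sd\bF|$, and this complex is simple homotopy equivalent to $\X$.
\end{theorem}

\subsection{An explicit homeomorphism}

By definition, a point of $B\bF$ is represented by critical cells $c_0,\ldots,c_k$ together with a tuple
\[
(p;u)=(p_1,\ldots,p_k;u_1,\ldots,u_k),\qquad p_j\in M(c_{j-1},c_j),\quad -1\leq u_1\leq\cdots\leq u_k\leq1.
\]
In these coordinates the simplicial identifications are as follows. One may compose $p_j$ with $p_{j+1}$ if $u_j=u_{j+1}$, discard $c_0,p_1,u_1$ if $u_1=-1$, discard $c_k,p_k,u_k$ if $u_k=1$, and discard identities. Each point has a unique {\bf reduced} representative, in which the $c_j$ are distinct and $-1<u_1<\cdots<u_k<1$. In particular $B\bF$ is compact.

We regard a point of an order complex $|Q|$ as a non-decreasing, right-continuous step function $p:[0,1)\to Q$, the barycentric coordinate of $q$ being the length of $p^{-1}(q)$; compare \cite{drinfeld}. The distance between two such functions is the measure of the set on which they differ. Products and monotone maps are then computed pointwise. The map below is a variant of Segal's edgewise subdivision \cite{segal}.

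\begin{proposition}\label{prop:phi}
There is a homeomorphism $\Phi:B\bF\to|\Sd\bF|$ given by
\[
\Phi(p;u)(s)=\prod_{j\,:\,|u_j|\leq s}p_j\left(\frac{s-|u_j|}{1-|u_j|}\right),\qquad 0\leq s<1.
\]
Here the product is the composite in order of increasing $j$. It runs from $c_i$ to $c_{i'}$, where $i=\#\{j:u_j<-s\}$ and $i'=\#\{j:u_j\leq s\}$, and it is the identity of $c_i$ if $i=i'$.
\end{proposition}
\begin{proof}
As $s$ grows, each factor increases and new factors appear only at the two ends. So $\Phi(p;u)$ is a non-decreasing, right-continuous function to $\Sd\bF$. The formula respects each of the identifications above, and it is continuous in $(p;u)$ for the distance just described. By compactness, it remains to find an inverse function.

Let $g\in|\Sd\bF|$. For $0<s<1$, let $c(-s)$ be the source of $g(s)$ and $c(s)$ its target. These cells are all visited by the last value of $g$, and the function $c$ runs through them in the order in which they are visited. So $c$ takes distinct successive values $c_0,\ldots,c_k$, with jumps at points $-1<u_1<\cdots<u_k<1$, one of which may be $0$. For $s\geq|u_j|$ the flow line $g(s)$ visits both $c_{j-1}$ and $c_j$, so we may set
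\[
p_j(r)=g\big(|u_j|+r(1-|u_j|)\big)[c_{j-1},c_j],\qquad 0\leq r<1.
\]
This function is non-decreasing by \eqref{eq:visit}. The tuple $(p;u)$ is reduced and satisfies $\Phi(p;u)=g$. Conversely, applying this construction to the image of a reduced tuple returns that tuple.
\end{proof}

\subsection{Flow lines from top to bottom}

Define
\[
\pi:\dot\bF(\top,\bot)\to\Sd\bF
\]
by sending a broken flow line to its portion between the first and last critical {\em cells} that it visits. If $\gamma$ runs from $a$ to $b$, then $\pi(\delta)\geq\gamma$ exactly when $\delta$ visits $a$ and $b$ and $\gamma\twomor\delta[a,b]$. By \eqref{eq:visit},
\begin{equation}\label{eq:fiber}
\pi^{-1}\big((\Sd\bF)_{\geq\gamma}\big)=\bF(\top,a)\times\bF(a,b)_{\geq\gamma}\times\bF(b,\bot).
\end{equation}
These preimages are up-sets, so $\pi$ is monotone.

\begin{proposition}\label{prop:contractible}
For every critical cell $c$, the spaces $M_\Sigma(c,\bot)$ and $M_\Sigma(\top,c)$ are contractible.
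\end{proposition}
\begin{proof}
For $\Sigma=\varnothing$ they are cones. Otherwise remove a pair from $\Sigma$, and use the notation of Section \ref{ssec:cancel} with $(a,b)=(c,\bot)$. By induction $M'$, $D$ and $D_0$ are contractible. So $D$ strongly deformation retracts onto $D_0$, and consequently $N$ strongly deformation retracts onto $K$. By Proposition \ref{prop:cancel}, the space $M_\Sigma(c,\bot)$ deformation retracts onto $M'$. The other case is the same, with $Y_0\subset Y$ in place of $D_0\subset D$.
\end{proof}

\begin{proposition}\label{prop:simple}
The complex $\dot M_\Sigma(\top,\bot)$ is simple homotopy equivalent to $\X$.
\end{proposition}
\begin{proof}
For $\Sigma=\varnothing$ it is the barycentric subdivision of $|P|$. Otherwise let $(x>y)$ be the pair of {\em least} height in $\Sigma$, and use the notation of Section \ref{ssec:cancel} with $(a,b)=(\top,\bot)$. By Proposition \ref{prop:contractible}, the spaces $Y$, $D$ and $D_0$ are contractible. Hence so are $N$ and its deformation retract $K$.

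A cell other than $x,y$ on a $\Sigma'$-flow line out of $x$ has height less than $h(x)$, so it is $\Sigma$-critical. Therefore $D=M_\varnothing(x,\bot)$, and $D_*$ is spanned by the chains in $P_{<x}$ which contain a cell other than $y$. Deleting $y$ from such chains gives a deformation retraction of $D_*$ onto the barycentric subdivision of $|P_{<x}\setminus\{y\}|$. This is the boundary sphere of $x$ with the open top-dimensional cell $y$ removed. It is a deformation retract of a punctured sphere, so $D_*$ is contractible. Thus $\Lambda$ is also a deformation retract of $N$, and it is contractible.

By Proposition \ref{prop:cancel}, we have $(Z\cup K)\cap N=K$ and $(Z\cup\Lambda)\cap N=\Lambda$. So (S1) applies to both inclusions in
\[
\dot M_{\Sigma'}(\top,\bot)=Z\cup K\ \hookrightarrow\ Z\cup N\ \hookleftarrow\ Z\cup\Lambda=\dot M_\Sigma(\top,\bot),
\]
and the result follows by induction.
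\end{proof}

In \eqref{eq:fiber}, the middle factor has a least element and the outer factors are contractible by Proposition \ref{prop:contractible}. So $|\pi|$ is a simple homotopy equivalence by (S2). Together with Propositions \ref{prop:phi} and \ref{prop:simple}, this proves Theorem \ref{thm:simple}. From now on we identify $B\bF$ with $|\Sd\bF|$ by means of $\Phi$.

\section{The PL structure of the moduli spaces}\label{sec:moduli}

Throughout this section $\X$ has PL cells. Then for a cell $a$ and any $b<a$ in $\hat P$, the order complex of $\{m:a>m>b\}$ is a PL sphere of dimension $\dim a-\dim b-2$. For $b=\bot$ this is the hypothesis. For a cell $b$, that complex is the link in $|P_{<a}|$ of a maximal chain of $P_{\leq b}$.

\subsection{Every matching is Morse--Smale}

\begin{theorem}\label{thm:manifold}
Let $a\neq b$ be critical elements of $P\cup\{\bot\}$. Then $M_\Sigma(a,b)$ is a PL manifold of dimension $d=\dim a-\dim b-1$, and its boundary is $\dot M_\Sigma(a,b)$.
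\end{theorem}
\begin{proof}
For $\Sigma=\varnothing$ the moduli space is either empty or the cone on the PL $(d-1)$-sphere $\dot M_\varnothing(a,b)$. Otherwise remove a pair from $\Sigma$, assume the theorem for $\Sigma'$ and all endpoints, and use the notation of Section \ref{ssec:cancel}.

By \eqref{eq:visit}, the boundary of a moduli space $M_{\Sigma'}(a',b')$ is covered by the {\em faces} $M_{\Sigma'}(a',c)\times M_{\Sigma'}(c,b')$, one for each $\Sigma'$-critical cell $c\neq a',b'$. Counting dimensions, each face is a codimension-zero submanifold of that boundary. Two distinct faces meet in a product of three moduli spaces, which has smaller dimension. So the closure of the complement of a union of faces is the union of the remaining faces. In particular,
\begin{equation}\label{eq:faces}
Y_*=\cl(\partial Y\setminus Y_0),\qquad D_*=\cl(\partial D\setminus D_0),\qquad Z=\cl(\partial M'\setminus K).
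\end{equation}

Since $\dim x=\dim y+1$, the product $N=Y\times D$ is a PL manifold of dimension
\[
(\dim a-\dim y-1)+(\dim x-\dim b-1)=d.
\]
Its boundary is $K\cup\Lambda$, and \eqref{eq:faces} gives $\Lambda=\cl(\partial N\setminus K)$. The $(d-1)$-manifolds $Y_0\times D$ and $Y\times D_0$ meet in the $(d-2)$-manifold $Y_0\times D_0$, which lies in the boundary of each. By (P2), their union $K$ is a PL $(d-1)$-manifold.

By Proposition \ref{prop:cancel}, the $d$-manifolds $M'$ and $N$ meet in $K$, and $K$ lies in both boundaries. A second application of (P2) shows that $M_\Sigma(a,b)=M'\cup N$ is a PL $d$-manifold with boundary $Z\cup\Lambda=\dot M_\Sigma(a,b)$.
\end{proof}

\subsection{Moduli spaces which remain cones}

Matching a pair can change the topology of the moduli space between two cells. We now show that it leaves the spaces $M(a,\bot)$ unchanged, and that under one further hypothesis the same is true of the spaces $M(\top,b)$.

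\begin{proposition}\label{prop:down}
For every critical cell $a$, the space $M_\Sigma(a,\bot)$ is a PL ball of dimension $\dim a$ with boundary $\dot M_\Sigma(a,\bot)$.
\end{proposition}
\begin{proof}
This is clear for $\Sigma=\varnothing$. Otherwise remove a pair and use the notation of Section \ref{ssec:cancel} with $b=\bot$. By induction, $(M',Z\cup K)$ is a ball with its boundary, $D$ is a ball, and $D_0$ is a ball of codimension zero in $\partial D$. By \eqref{eq:faces} and (P1), the triple $(D;D_0,D_*)$ is a lens. Theorem \ref{thm:manifold}, equation \eqref{eq:faces} and Proposition \ref{prop:cancel} supply the other hypotheses of Lemma \ref{lem:absorb}, with $A=D$ and $E=Y$. That lemma gives $(M_\Sigma(a,\bot),\dot M_\Sigma(a,\bot))\cong(M',Z\cup K)$.
\end{proof}

\begin{definition}\label{def:equi}
The matching $\Sigma$ is {\bf equisingular} if, for each $(x>y)\in\Sigma$, the vertices $x$ and $y$ of $|P|$ have PL homeomorphic links.
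\end{definition}

In other words, $\X$ has the same local PL type at the barycenters of any two matched cells.

\begin{proposition}\label{prop:up}
Let $\Sigma$ be equisingular, and let $b$ be a critical cell or $\bot$. Then
\[
\big(M_\Sigma(\top,b),\dot M_\Sigma(\top,b)\big)\cong\big(M_\varnothing(\top,b),\dot M_\varnothing(\top,b)\big).
\]
In particular this pair is conical, and $\dot M_\Sigma(\top,\bot)\cong|P|$.
\end{proposition}
\begin{proof}
We use induction on the number of pairs. Let $(x>y)$ be the pair of {\em greatest} height in $\Sigma$, and use the notation of Section \ref{ssec:cancel} with $a=\top$. The matching $\Sigma'$ is equisingular, so $(M',Z\cup K)$ is PL homeomorphic to the conical pair on the right side above. By Theorem \ref{thm:manifold} and \eqref{eq:faces}, we may take $(E;E_0,E_*)=(D;D_0,D_*)$ in Lemma \ref{lem:absorb}. That lemma and Proposition \ref{prop:cancel} will complete the induction once we show that $(Y;Y_0,Y_*)$ is a lens.

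A cell other than $x,y$ on a $\Sigma'$-flow line into $y$ has height greater than $h(y)$, so it is $\Sigma$-critical. Thus $Y=M_\varnothing(\top,y)$ is the cone on $Y_0\cup Y_*$, which is the barycentric subdivision of $L=|P_{>y}|$. The subcomplex $Y_0$ is spanned by the chains containing $x$, and $Y_*$ by the nonempty chains other than $\{x\}$. So $Y_0$ is a regular neighborhood of the point $x$ in $L$, and $Y_*$ is the closure of its complement. Clearly $(Y_0,Y_0\cap Y_*)$ is conical.

Let $k=\dim y$. Since $\X$ has PL cells, the links of $y$ and $x$ in $|P|$ are $S^{k-1}*L$ and $S^k*|P_{>x}|$. They are PL homeomorphic by hypothesis. Cancelling $k$ suspensions with Lemma \ref{lem:poles} gives $L\cong S^0*|P_{>x}|$. The link of $x$ in $L$ is $|P_{>x}|$, so $x$ is a pole of $L$. By Lemma \ref{lem:poles} again, we may arrange that $x$ corresponds to a suspension point. Removing a small open cone about a suspension point leaves a cone on its frontier. By (P4), the pair $(Y_*,Y_0\cap Y_*)$ is therefore conical, and $(Y;Y_0,Y_*)$ is a lens.
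\end{proof}

\section{Three calculations}\label{sec:calc}

The first calculation illustrates Proposition \ref{prop:cancel}. The other two concern the hypotheses of Theorem \ref{thm:main}. In them, $H$ denotes a PL triangulation of the Poincar\'e homology 3-sphere. We will use the following theorem of Cannon and Edwards \cite{cannon,edwards}: a simplicial complex which is a closed homology manifold of dimension at least five is a topological manifold if and only if all of its vertex links are simply connected. We also use that a closed topological 5-manifold with the homotopy type of $S^5$ is homeomorphic to $S^5$ \cite{newman}.

\subsection{The two-sphere}

Attach a second 2-cell $t'$ along the boundary of the disk in Figure \ref{fig:disk}, and let $\Sigma=\{(x>y),(t'>z)\}$. The critical cells are $t$ and $w$. Apply Proposition \ref{prop:cancel} to the pair $(t'>z)$. Here $M'$ is the five-vertex interval of the figure, $Y$ is a point, and $D$ is the same interval with $t'$ in place of $t$. The subcomplex $Y_0$ is empty, while $D_0$ consists of both endpoints of $D$.

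So $M(t,w)$ consists of two intervals glued along their endpoints. It is the octagon found in \cite[Sec 6.1]{nanda}. The poset $\Sd\bF$ is obtained by placing $1_t$ and $1_w$ below its eight elements. Hence $|\Sd\bF|$ is the suspension of an octagon, which is a PL 2-sphere.

\subsection{The need for PL cells}

Let $C$ be the boundary of a triangle. The join $H*C$ is a simplicial complex homeomorphic to $S^5$, so attaching a 6-cell $a$ along a homeomorphism produces a regular CW complex. Give it the empty matching, and let $b$ be an edge of $C$. The cells strictly between $a$ and $b$ form the face poset of $H$, so $M(a,b)$ is the cone on $H$. This is not a manifold, because $H$ is not simply connected. Thus Theorem \ref{thm:main}(2) fails for general regular CW complexes.

\subsection{A five-sphere which is not recovered}

Let $V$ be a PL triangulation of $H_0\times I$, where $H_0$ is $H$ with an open 3-simplex removed. Then $V$ is an acyclic 4-manifold with $\pi_1V\neq1$, its boundary is a homology 3-sphere, and $\pi_1\partial V\to\pi_1V$ is onto. So $V/\partial V$ is simply connected and has the homology of $S^4$. Take an edge $x$ with new vertices $y$ and $z$, and form the simplicial complex
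\[
\X=(V*y)\cup(V*z)\cup(\partial V*x).
\]
The link of $z$ is $V\cup(\partial V*y)$, a homology 4-manifold homeomorphic to $V/\partial V$. The same holds for $y$, and all other vertex links are PL 4-spheres. So $\X$ is a closed topological 5-manifold. It is the union of the closed stars of $y$ and $z$, which meet in $V\cup(\partial V*x)\simeq S^4$. Hence $\X$ is homotopy-equivalent, and therefore homeomorphic, to $S^5$.

Let $\Sigma=\{(x>y)\}$. The link of the vertex $1_z$ in $|\Sd\bF|$ is spanned by the non-identity morphisms with target $z$. These form the union of two up-sets: the set $L_z$ of entrance paths, and the set $L_y$ of flow lines whose last step is $(x>z)$. For $v\in\{y,z\}$, the poset $L_v$ is isomorphic to the poset of nonempty chains in $P_{>v}$ other than $\{x\}$. In both cases $L_y\cap L_z$ corresponds to the chains which contain $x$.

The automorphism of $\X$ exchanging $y$ and $z$ thus induces an isomorphism $L_y\to L_z$ which fixes the intersection. So the link of $1_z$ retracts onto $|L_z|$. But $|L_z|$ is obtained from $V\cup(\partial V*y)$ by deleting a small open cone about $y$, so it is homotopy-equivalent to $V$. The link of $1_z$ is therefore not simply connected, and $B\bF$ is not homeomorphic to $S^5$. Thus Theorem \ref{thm:main}(1) fails for triangulated topological manifolds, even with a single matched pair and even if one asks only for a topological homeomorphism.

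\section{The general homeomorphism theorem and an application}\label{sec:gen}

The results of Sections \ref{sec:sd} and \ref{sec:moduli} combine as follows.

\begin{theorem}\label{thm:gen}
Let $\X$ be a finite regular CW complex with PL cells, and let $\bF$ be the discrete flow category of an equisingular acyclic partial matching on $\X$. Then $B\bF=|\Sd\bF|$ is PL homeomorphic to the barycentric subdivision of $\X$.
\end{theorem}
\begin{proof}
Consider $\pi:\dot\bF(\top,\bot)\to\Sd\bF$, and let $\gamma$ be a morphism from $a$ to $b$. A triple $(\alpha,\gamma',\beta)$ in \eqref{eq:fiber} maps to $\gamma$ itself exactly when $\alpha$ and $\beta$ are unbroken and $\gamma'=\gamma$. So the pair $(|\pi^{-1}((\Sd\bF)_{\geq\gamma})|,|\pi^{-1}((\Sd\bF)_{>\gamma})|)$ is the product of the three pairs
\[
\big(M(\top,a),\dot M(\top,a)\big),\qquad\big(|\bF(a,b)_{\geq\gamma}|,|\bF(a,b)_{>\gamma}|\big),\qquad\big(M(b,\bot),\dot M(b,\bot)\big).
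\]
The first is conical by Proposition \ref{prop:up}, the second because $\gamma$ is a least element, and the third by Proposition \ref{prop:down}. Lemma \ref{lem:cells} now gives $|\Sd\bF|\cong\dot M(\top,\bot)$, and Proposition \ref{prop:up} gives $\dot M(\top,\bot)\cong|P|$.
\end{proof}

Suppose that $\X$ is a PL manifold, possibly with boundary. For each cell $a$, the topological sphere $|P_{<a}|$ is the link in $|P|$ of a maximal chain of $P_{\geq a}$. So $\X$ has PL cells by (P1). Also by (P1), a matching is equisingular exactly when it never pairs a boundary cell with an interior one. If $\X$ is closed this condition is vacuous, which proves Theorem \ref{thm:main}(1). Some condition is needed when there is a boundary: matching a single edge with one of its endpoints makes $B\bF$ a point.

Since $\Sd\bF$ is defined from composition and order alone, we obtain the following rigidity statement.

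\begin{corollary}
If two closed PL manifolds carry acyclic partial matchings whose discrete flow categories are isomorphic as poset-enriched categories, then the manifolds are PL homeomorphic.
\end{corollary}

\subsection{Application: attaching the critical cells}

Let $\X$ have PL cells, and let $\Sigma$ be any acyclic partial matching, equisingular or not. For a critical cell $a$, let $U(a)\subset\Sd\bF$ be the subposet of morphisms with source $a$, and put
\[
W(a)=|U(a)|,\qquad\dot W(a)=|U(a)\setminus\{1_a\}|.
\]
The space $W(a)$ plays the role of the compactified unstable manifold from the smooth theory \cite{qin}. By \eqref{eq:visit}, composition identifies $\bF(a,b)\times U(b)$ with the up-set of flow lines in $U(a)$ which visit $b$. Hence
\begin{equation}\label{eq:sphere}
\dot W(a)=\bigcup_{b\neq a}M(a,b)\times W(b).
\end{equation}
Let $e_a\subset B\bF$ be the set of points whose reduced representative has $c_0=a$. Decompositions of this kind were introduced for acyclic topological categories in \cite{tt}, where the pieces are open cones which need not be cells. In our situation they are cells, and this completes the proof of Theorem \ref{thm:main}(2).

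\begin{theorem}\label{thm:cw}
Each $W(a)$ is a PL ball of dimension $\dim a$ with boundary $\dot W(a)$. The sets $e_a$ are the open cells of a CW structure on $B\bF$, with characteristic maps $\chi_a:W(a)\to B\bF$. On the pieces of the sphere \eqref{eq:sphere}, the attaching map is given by
\[
\chi_a(q,w)=\chi_b(w)\qquad\text{for }(q,w)\in M(a,b)\times W(b).
\]
\end{theorem}
\begin{proof}
Map $\bF(a,\bot)$ to $U(a)$ by cutting each flow line at the last critical cell that it visits. For $\gamma$ running from $a$ to $b$, the preimage of $U(a)_{\geq\gamma}$ is the up-set $\bF(a,b)_{\geq\gamma}\times\bF(b,\bot)$. An element $(\gamma',\beta)$ of it maps to $\gamma$ exactly when $\gamma'=\gamma$ and $\beta$ is unbroken. By Proposition \ref{prop:down}, Lemma \ref{lem:cells} applies. It gives $(W(a),\dot W(a))\cong(M(a,\bot),\dot M(a,\bot))$, which proves the first claim.

By the construction of $\Phi^{-1}$, the subspace $W(a)\subset B\bF$ consists of the points represented by tuples $(p;u)$ with distinct $c_j$, with $c_0=a$, and with all $u_j\geq0$. A reduced tuple of this kind lies in $\dot W(a)$ exactly when $k\geq1$ and $u_1=0$. Define
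\[
\chi_a(p_1,\ldots,p_k;u_1,\ldots,u_k)=(p_1,\ldots,p_k;2u_1-1,\ldots,2u_k-1).
\]
The identifications among these tuples are generated by those for $u_j=u_{j+1}$ and $u_k=1$, and the formula respects both. The tuples form a compact space with quotient $W(a)$, so $\chi_a$ is well-defined and continuous.

Comparing reduced representatives shows that $\chi_a$ maps $W(a)\setminus\dot W(a)$ bijectively onto $e_a$. It sends a reduced tuple with $u_1=0$ into $e_{c_1}$, and $\dim c_1<\dim a$ by Theorem \ref{thm:manifold}. The finitely many sets $e_a$ partition the Hausdorff space $B\bF$, so these maps define a CW structure.

Finally, let $w=(p;u)\in W(b)$ and $q\in M(a,b)$. By the formula for $\Phi$, the point $(q,w)$ of $\dot W(a)$ is represented by $(q,p;0,u)$. Its image under $\chi_a$ is $(q,p;-1,2u-1)=(p;2u-1)=\chi_b(w)$.
\end{proof}

As a consequence we obtain a discrete version of a theorem of Franks \cite{franks} on smooth Morse--Smale flows. Let $T_a$ be the union of the cells $e_c$ with $c\neq a$ and $\bF(a,c)\neq\varnothing$. By Theorem \ref{thm:cw}, it is a subcomplex which contains the image of the attaching map of $e_a$.

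\begin{corollary}
Let $a\neq b$ be critical cells such that $\bF(a,b)$ is nonempty and contains no broken flow line. Then $M(a,b)$ is a closed PL submanifold of the sphere $\dot W(a)$, framed by the product neighborhood $M(a,b)\times W(b)$. Its Pontryagin--Thom collapse equals the relative attaching map
\[
\dot W(a)\xrightarrow{\ \chi_a\ }T_a\longrightarrow T_a/(T_a\setminus e_b)=W(b)/\dot W(b).
\]
\end{corollary}
\begin{proof}
By Theorems \ref{thm:manifold} and \ref{thm:cw}, the manifold $M(a,b)$ is closed, and its product with the ball $W(b)$ has codimension zero in $\dot W(a)$. Since no flow line from $a$ to $b$ is broken, no other cell $e_c$ of $T_a$ has $\bF(c,b)\neq\varnothing$. So $T_a\setminus e_b$ is a subcomplex. The attaching map is the projection followed by $\chi_b$ on $M(a,b)\times W(b)$, and it sends every other piece of \eqref{eq:sphere} into $T_a\setminus e_b$.
\end{proof}

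\begin{thebibliography}{99}

\bibitem{barmak} J.~A. Barmak. On Quillen's Theorem A for posets. {\em J. Combin. Theory Ser. A}, 118:2445--2453, 2011.

\bibitem{benedetti} B.~Benedetti. Smoothing discrete Morse theory. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 16:335--368, 2016.

\bibitem{bleau} S.~Bleau. A combinatorial construction of the moduli space of flowlines in discrete Morse theory. arXiv:2310.02289.

\bibitem{bc} M.~Bullejos and A.~M. Cegarra. On the geometry of 2-categories and their classifying spaces. {\em K-Theory}, 29:211--229, 2003.

\bibitem{calleliu} M.~E. Calle and F.~Liu. On the classifying space of a Morse flow category. arXiv:2603.23695.

\bibitem{cannon} J.~W. Cannon. Shrinking cell-like decompositions of manifolds. Codimension three. {\em Ann. of Math.}, 110:83--112, 1979.

\bibitem{cohen} M.~M. Cohen. {\em A Course in Simple-Homotopy Theory}. Springer, 1973.

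\bibitem{cjs} R.~L. Cohen, J.~D.~S. Jones and G.~B. Segal. Morse theory and classifying spaces. Preprint, 1995.

\bibitem{drinfeld} V.~Drinfeld. On the notion of geometric realization. {\em Mosc. Math. J.}, 4:619--626, 2004.

\bibitem{edwards} R.~D. Edwards. The topology of manifolds and cell-like maps. In {\em Proceedings of the International Congress of Mathematicians (Helsinki, 1978)}, pages 111--127, 1980.

\bibitem{fernandez} X.~Fern\'andez. Morse theory for group presentations. arXiv:1912.00115.

\bibitem{forman} R.~Forman. Morse theory for cell complexes. {\em Adv. Math.}, 134:90--145, 1998.

\bibitem{fourel} C.~Fourel. Morse flow categories as exit path categories. arXiv:2605.27112.

\bibitem{franks} J.~M. Franks. Morse--Smale flows and homotopy theory. {\em Topology}, 18:199--215, 1979.

\bibitem{hem} B.~G. Hem. The discrete flow category: structure and computation. arXiv:2310.12569.

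\bibitem{jls} D.~Jones, A.~Lobb and D.~Sch\"utz. Morse moves in flow categories. arXiv:1507.03502.

\bibitem{kozlov} D.~Kozlov. {\em Combinatorial Algebraic Topology}. Springer, 2008.

\bibitem{morton} H.~R. Morton. Joins of polyhedra. {\em Topology}, 9:243--249, 1970.

\bibitem{nanda} V.~Nanda. Discrete Morse theory and localization. {\em J. Pure Appl. Algebra}, 223:459--488, 2019. arXiv:1510.01907.

\bibitem{ntt} V.~Nanda, D.~Tamaki and K.~Tanaka. Discrete Morse theory and classifying spaces. {\em Adv. Math.}, 340:723--790, 2018.

\bibitem{newman} M.~H.~A. Newman. The engulfing theorem for topological manifolds. {\em Ann. of Math.}, 84:555--571, 1966.

\bibitem{qin} L.~Qin. On moduli spaces and CW structures arising from Morse theory on Hilbert manifolds. arXiv:1012.3643.

\bibitem{rs} C.~P. Rourke and B.~J. Sanderson. {\em Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem{sarkar} S.~Sarkar. Grid diagrams and shellability. arXiv:0901.2156.

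\bibitem{segal} G.~Segal. Configuration-spaces and iterated loop-spaces. {\em Invent. Math.}, 21:213--221, 1973.

\bibitem{tt} D.~Tamaki and H.~L. Tanaka. Stellar stratifications on classifying spaces. arXiv:1804.11274.

\end{thebibliography}

\end{document}
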